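\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left(#1\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\title{An elementary proof of the formula for the speed of distance stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Furstenberg type formula of Carrasco, Lessa and Paquette for the speed of a distance stationary sequence, including all of their assertions about the random horofunction. The proof uses neither Koml\'os' theorem nor the representation theorem of Blackwell and Dubins. It consists of one selection in a Hilbert space and one averaging identity, and the only ergodic theorem it needs is Birkhoff's. As an application of the method we obtain a short proof of the theorem of Gou\"ezel and Karlsson on random products of semi-contractions.

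\medskip \noindent {\bf AMS2020:} Primary 60G10, 60F15, 37A30, 37H15.
\end{abstract}

\section{Introduction}

Karlsson and Ledrappier \cite{KL06} showed that an integrable ergodic product of isometries of a proper metric space escapes in the direction of a horofunction. Carrasco, Lessa and Paquette \cite{CLP17,CLP19} removed both the group action and properness from this result, and expressed the mean speed as the mean increment of the horofunction over one step. They applied their formula to random trees, percolation clusters and harmonic measures.

The purpose of this article is to give a simpler proof of their theorem. Let $(M,d)$ be a separable metric space with a base point $o$. A \emph{horofunction} is an element of the pointwise closure $\widehat M$ of the family of functions
\[\xi_x(y) = d(x,o)-d(x,y), \qquad x \in M.\]
Random points $(x_n)_{n \in \Z}$ of $M$ form a \emph{distance stationary} sequence if adding $1$ to both indices preserves the law of the array $(d(x_m,x_n))_{m,n\in\Z}$. When $d(x_0,x_1)$ is integrable, $d(x_0,x_n)/n$ has an almost sure and $L^1$ limit $\ell$, called the \emph{speed}.

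\begin{theoremalph}[\cite{CLP19}, see Theorem \ref{main}]\label{thm:A}
Let $(x_n)$ be distance stationary with $\E{d(x_0,x_1)}<+\infty$. Then, possibly on an extension of the probability space, some random horofunction $\xi$ has stationary increments along $(x_n)$ and satisfies
\[\frac{\xi(x_0)-\xi(x_n)}{n} \to \ell\]
almost surely and in $L^1$. Consequently $\E{\ell} = \E{\xi(x_0)-\xi(x_1)}$.
\end{theoremalph}

The detailed statement, \cite[Theorem 8]{CLP19}, also prescribes the construction of $\xi$: it is sampled from an almost sure Ces\`aro limit of a subsequence of the empirical measures of $\xi_{x_{-1}},\xi_{x_{-2}},\ldots$ We prove this full statement in Section \ref{sec:proof}, which can be read on its own.\footnote{We follow the signs of \cite[Theorem 8]{CLP19}. The introduction of that article writes $\xi(x_n)/n$ for the quotient in Theorem \ref{thm:A}.}

The only earlier proof we know of is that of \cite{CLP17,CLP19}, which adapts Burkholder's proof of Kingman's decomposition of a subadditive process (see the discussion in \cite{Kin73}). It applies the hereditary form of Koml\'os' theorem \cite{Kom67} to countably many test functions and extracts a diagonal subsequence. It then uses the Blackwell--Dubins theorem \cite{BD83} to build auxiliary horofunctions converging to $\xi$, and makes two separate computations with them. We simplify each of these stages.
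\begin{enumerate}
\item The empirical measures form a bounded sequence in a single Hilbert space. The subsequence is then obtained by choosing each term so that one inner product is at most $1$. This replaces Koml\'os' theorem and the diagonal argument.
\item Limits are taken at the level of measures, so no auxiliary horofunctions are needed. An ordinary quantile function replaces the Blackwell--Dubins theorem.
\item The increments of $\xi_{x_{-i}}$ are distributed as the $i$-th shift of a sequence which does not depend on $i$. This gives one identity, \eqref{eq:key} below, from which stationarity and the formula for $\E{\ell}$ each follow in a line.
\end{enumerate}
Kingman's theorem serves only to define $\ell$, and in Section \ref{sec:existence} we remove that use as well.

The construction of $\xi$, the telescoping sums and the final comparison of expectations are those of \cite{CLP19}; see also \cite[Section 5]{KL11} for cocycles of isometries. The tools we substitute are classical, and our contribution is to show that they suffice. The selection is that of Banach and Saks \cite{BS30}, followed by Rajchman's passage to the subsequence of squares \cite[Section 5.1]{Chu01}. That Koml\'os' theorem is much easier in $L^2$ is well known, see \cite{Rev65}, \cite[Section 5.1]{KS21} and \cite[Appendix]{BSV11}. Averaging the shifts of one sequence of increments is the device of Durrett \cite{Dur80} and Liggett \cite{Lig85} in their work on the subadditive ergodic theorem.

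In Section \ref{sec:semi} we illustrate the method on products of $1$-Lipschitz maps, whose orbits need not be distance stationary.

\begin{theoremalph}[\cite{GK20}, see Theorem \ref{semi}]
Let $(x_n)_{n \ge 0}$ be the orbit of $o$ under an integrable cocycle of $1$-Lipschitz maps of a metric space, and let $\ell$ be its speed. Almost surely some horofunction $\xi$ satisfies $\xi(x_n)/n \to \ell$.
\end{theoremalph}

This is the existence assertion of \cite[Theorem 1.3]{GK20}. Gou\"ezel and Karlsson deduce it from a delicate refinement of Kingman's theorem, which we neither use nor recover.

\section{Application to cocycles of semi-contractions}\label{sec:semi}

This section uses Lemmas \ref{selection} and \ref{sampling} below, and is not needed for Theorem \ref{thm:A}. Here $M$ may be any metric space; $\widehat M$ is compact by Tychonoff's theorem.

Let $T$ be a measure preserving map of a probability space $\Omega$, and let $g$ assign a $1$-Lipschitz map of $M$ into itself to each point of $\Omega$. Put $g_n = g\circ T^{n-1}$ and $x_n = g_1\cdots g_n(o)$. We assume that each $d(o,x_n)$ is measurable and that $d(o,x_1)$ is integrable. For $0 \le m \le n$ the variables $a_{m,n} = d(o,g_{m+1}\cdots g_n(o))$ satisfy
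\[a_{m+1,n+1} = a_{m,n}\circ T, \qquad d(x_m,x_n) \le a_{m,n}, \qquad a_{0,n} \le a_{0,m}+a_{m,n}.\]
By Kingman's theorem \cite{Kin73}, $a_{0,n}/n = d(o,x_n)/n$ has an almost sure and $L^1$ limit $\ell$.

\begin{theorem}[Gou\"ezel--Karlsson law of large numbers]\label{semi}
For almost every point of $\Omega$ there is $\xi \in \widehat M$ with $\xi(x_n)/n \to \ell$.
\end{theorem}
\begin{proof}
Let $\theta$ be the shift on the compact metrizable space $K = [-\infty,+\infty]^{\N}$. For $i \ge 0$ define $z^i \in K$ by $z^i_m = a_{m,i}-a_{m+1,i}$ if $0\le m<i$, and $z^i_m=0$ otherwise. For $i \ge 1$ one has
\[\theta z^i = z^{i-1}\circ T, \qquad z^i_0 \le a_{0,1}, \qquad \E{z^i_0} = \E{a_{0,i}}-\E{a_{0,i-1}}.\]

By Lemma \ref{selection}, the measures $\frac1n\sum_{i=1}^n\delta_{z^i}$ have an almost sure Ces\`aro limit $\mu$ along some subsequence $(n_j)$. Lemma \ref{sampling} gives a random point $z$ of $K$, defined on $\Omega\times[0,1]$, whose conditional law given $\omega\in\Omega$ is $\mu$. The closure of each tail of $(z^i)$ has full $\mu$-measure, so $z$ is almost surely a cluster point of $(z^i)$. In particular $z_0 \le a_{0,1}$. If $F$ is a continuous function on $K$, depending measurably on $\omega$, with $\E{\sup|F|}<+\infty$, then dominated convergence gives
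\[\E{F(z)} = \lim_{k\to+\infty}\frac1k\sum_{j=1}^k\frac1{n_j}\sum_{i=1}^{n_j}\E{F(z^i)}.\]

For $F = G\circ\theta-G$, with $G$ continuous and deterministic, the inner sum telescopes and stays bounded. Hence $z$ is stationary. For $F(y) = \max(-c,\min(y_0,a_{0,1}))$, with $c>0$, the inner sum is at least $\E{a_{0,n_j}}$. Hence $\E{\max(-c,z_0)} \ge \E{\ell}$. Letting $c \to +\infty$ shows that $z_0$ is integrable and $\E{z_0} \ge \E{\ell}$.

Now fix a typical outcome. Choose a subsequence along which $z^i \to z$, and a cluster point $\xi$ of $\xi_{x_i}$ along it. For $i \ge n$ one has $\xi_{x_i}(x_n) \ge a_{0,i}-a_{n,i} = z^i_0+\cdots+z^i_{n-1}$, and therefore
\[z_0+\cdots+z_{n-1} \le \xi(x_n) \le d(o,x_n).\]
So the Birkhoff limit of $z$ is at most $\ell$. Its mean is at least $\E{\ell}$, so it equals $\ell$ almost surely, and then $\xi(x_n)/n \to \ell$. By Fubini's theorem such a $\xi$ exists for almost every $\omega$.
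\end{proof}

\section{Proof of the formula for speed}\label{sec:proof}

\subsection{Preliminaries}

\subsubsection{Horofunctions}

From now on $M$ is separable; completeness is not needed. Every $h \in \widehat M$ is $1$-Lipschitz and vanishes at $o$. For such functions, pointwise convergence, convergence on a countable dense set, and uniform convergence on compact sets define the same topology. Thus $\widehat M$ is compact and metrizable, and is the compactification used in \cite{CLP19}. The evaluation $(h,y)\mapsto h(y)$ is continuous on $\widehat M \times M$.

\subsubsection{Stationary sequences and Birkhoff limits}

We write $\theta$ for the shift $(\theta z)_n = z_{n+1}$ on $\R^\Z$. A random sequence $z$ is stationary if $\theta z$ has the law of $z$, that is, if $\E{G(\theta z)} = \E{G(z)}$ for all bounded continuous $G$. If also $z_0$ is integrable, Birkhoff's theorem says that $(z_0+\cdots+z_{n-1})/n$ converges almost surely and in $L^1$. The limit, called the \emph{Birkhoff limit} of $z$, therefore has mean $\E{z_0}$.

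\subsubsection{Ces\`aro limits of random probabilities}

Let $K$ be a compact metric space, and $\Prob(K)$ the compact space of its Borel probabilities with the topology of weak convergence. The next statement is known, and is derived from Koml\'os' theorem in \cite{Bal90} and \cite{CLP19}. We prove it directly.

\begin{lemma}\label{selection}
For any random probabilities $\mu_1,\mu_2,\ldots$ on $K$ there are deterministic integers $n_1<n_2<\cdots$ such that $\frac1k\sum_{j=1}^k\mu_{n_j}$ converges almost surely in $\Prob(K)$.
\end{lemma}
\begin{proof}
Let $(f_m)_{m\ge1}$ be dense in the unit ball of $C(K)$. The map $\nu \mapsto (2^{-m}\int f_m\,d\nu)_{m \ge 1}$ is affine, continuous and injective. It identifies $\Prob(K)$ with a compact convex subset of the unit ball of the Hilbert space $H$ of square summable sequences. The $\mu_n$ then lie in the unit ball of the Hilbert space $L^2(\Omega;H)$, so they have a weak cluster point $v$ in that ball.

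Put $n_0=0$ and $S_k = \sum_{j=1}^k(\mu_{n_j}-v)$. Since $v$ is a weak cluster point, we can choose inductively $n_{k+1}>n_k$ with
\[\E{\langle S_k,\mu_{n_{k+1}}-v\rangle} \le 1.\]
Expanding the square gives $\E{|S_{k+1}|^2} \le \E{|S_k|^2}+2+4$, so $\E{|S_k|^2} \le 6k$. Thus $\sum_r |S_{r^2}/r^2|^2$ has finite mean, and $S_{r^2}/r^2 \to 0$ almost surely. For $r^2 \le k<(r+1)^2$ one has $|S_k-S_{r^2}| \le 2r(1+|v|)$, so $S_k/k \to 0$ almost surely. The averages therefore converge to $v$, which lies in $\Prob(K)$ because this set is closed and convex.
\end{proof}

\subsubsection{Sampling from a probability}

We also need the standard randomization lemma (see \cite[Lemma 3.22]{Kal02}), whose proof we include.

\begin{lemma}\label{sampling}
There is a Borel map $R:\Prob(K)\times[0,1] \to K$ such that $R(\nu,u)$ has law $\nu$ whenever $\nu\in\Prob(K)$ and $u$ is uniform on $[0,1]$.
\end{lemma}
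\begin{proof}
Let $\pi$ be a continuous map of the Cantor set $C \subset [0,1]$ onto $K$. Its right inverse $s(y) = \min\pi^{-1}(y)$ is Borel, since $\{s \le t\} = \pi(C\cap[0,t])$ is compact. Let $q(\nu,r) = \min\{t \in C: \nu(s \le t) \ge r\}$. For $t \in [0,1]$ one has $q(\nu,r) \le t$ exactly when $r \le \nu(s \le t)$. So $q$ is Borel and $q(\nu,u)$ has law $s_*\nu$. Take $R = \pi\circ q$.
\end{proof}

\subsection{Furstenberg type formula for speed}

\subsubsection{Statement and proof}

\begin{theorem}[Furstenberg type formula, {\cite[Theorem 8]{CLP19}}]\label{main}
In a separable metric space $M$, consider a distance stationary sequence $(x_n)_{n\in\Z}$ with $\E{d(x_0,x_1)}<+\infty$ and speed $\ell$. Let $u$ be uniform on $[0,1]$ and independent of the sequence, and put $\mu_n = \frac1n\sum_{i=1}^n\delta_{\xi_{x_{-i}}}$.
\begin{enumerate}
\item For some deterministic $n_1<n_2<\cdots$, the averages $\frac1k\sum_{j=1}^k\mu_{n_j}$ converge almost surely to a random probability $\mu$ on $\widehat M$.
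\item Some $\sigma(u,\mu)$-measurable random horofunction $\xi$ has conditional law $\mu$ given $(x_n)_{n\in\Z}$.
\item The sequence $(\xi(x_n)-\xi(x_{n+1}))_{n\in\Z}$ is stationary, with Birkhoff limit $\ell$ almost surely. Consequently $\E{\ell} = \E{\xi(x_0)-\xi(x_1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item 1 is Lemma \ref{selection} with $K = \widehat M$. The limit $\mu$ is a measurable function of $(x_n)_{n<0}$, and $u$ is independent of $(x_n)_{n \in \Z}$. So, by Lemma \ref{sampling}, $\xi = R(\mu,u)$ satisfies item 2.

For item 3 write $\Delta h = (h(x_n)-h(x_{n+1}))_{n\in\Z}$ for $h\in\widehat M$, and let
\[Z = \Delta\xi_{x_0} = \big(d(x_0,x_{n+1})-d(x_0,x_n)\big)_{n\in\Z}.\]
By distance stationarity, $\Delta\xi_{x_{-i}} = (d(x_{-i},x_{n+1})-d(x_{-i},x_n))_{n\in\Z}$ has the law of $\theta^iZ$.

Let $F:\R^\Z\to\R$ be continuous with $|F(z)| \le c+|z_0|$ for some constant $c$. For each outcome, $h \mapsto F(\Delta h)$ is continuous on $\widehat M$ and bounded by the integrable variable $c+d(x_0,x_1)$. Integrate this function against the averages in item 1 and take expectations. By dominated convergence and item 2,
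\begin{equation}\label{eq:key}
\E{F(\Delta\xi)} = \lim_{k\to+\infty}\frac1k\sum_{j=1}^k A_{n_j}(F), \quad\text{where } A_n(F) = \frac1n\sum_{i=1}^n\E{F(\theta^iZ)}.
\end{equation}

The sum defining $A_n(F)$ telescopes in the two cases we need. If $F = G\circ\theta-G$ with $G$ bounded and continuous, then $|A_n(F)| \le 2\sup|G|/n \to 0$, so $\Delta\xi$ is stationary. If $F(z) = z_0$, then
\begin{equation}\label{eq:mean}
A_n(F) = \frac{\E{d(x_0,x_{n+1})}-\E{d(x_0,x_1)}}{n},
\end{equation}
which tends to $\E{\ell}$, so $\E{\xi(x_0)-\xi(x_1)} = \E{\ell}$.

The Birkhoff limit $b = \lim_n(\xi(x_0)-\xi(x_n))/n$ of $\Delta\xi$ therefore has the same mean as $\ell$. Since $\xi$ is $1$-Lipschitz, $b \le \ell$. Hence $b = \ell$ almost surely.
\end{proof}

Theorem \ref{thm:A} follows by taking the product of the probability space with $[0,1]$.

\begin{remark}
The proof of item 3 applies to any subsequence as in item 1 and any $\xi$ with conditional law $\mu$. In particular it covers the horofunction built in \cite{CLP19}.
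\end{remark}

\subsubsection{Existence of the speed}\label{sec:existence}

As in \cite{CLP19}, the statement of Theorem \ref{main} takes the existence of $\ell$ from Kingman's theorem. Following \cite{Lig85}, we check that the proof above also supplies it.

Let $\bar\ell = \limsup_n d(x_0,x_n)/n$ and fix $m \ge 1$. For $n\ge m$ the triangle inequality gives
\[d(x_0,x_n) \le \sum_{k=0}^{\lfloor n/m\rfloor-1} d(x_{km},x_{(k+1)m}) + \sum_{k=n-m}^{n-1}d(x_k,x_{k+1}).\]
By Birkhoff's theorem the second sum is almost surely $o(n)$, and the first sum divided by $n$ converges to a variable of mean $\E{d(x_0,x_m)}/m$. So $m\,\E{\bar\ell} \le \E{d(x_0,x_m)}$ for every $m$.

The identities \eqref{eq:key} and \eqref{eq:mean} and the stationarity of $\Delta\xi$ were obtained without reference to $\ell$. They now give $\E{b} \ge \E{\bar\ell}$. Since
\[b \le \liminf_{n\to+\infty}\frac{d(x_0,x_n)}{n} \le \bar\ell,\]
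these three quantities agree almost surely. The convergence also holds in $L^1$, because $d(x_0,x_n)/n$ is dominated by the uniformly integrable averages $\frac1n\sum_{k=0}^{n-1}d(x_k,x_{k+1})$.

\end{document}
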